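\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tarr}{t_{\rm arr}}
\newcommand{\tdel}{t_{\rm del}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\poly}{\operatorname{poly}}

\title{Convex hulls and ellipsoidal rounding with lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
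\maketitle

\begin{abstract}
Approximating a convex hull, by an ellipsoid or by a few of its points, is a basic primitive of high-dimensional geometry and of numerical linear algebra. On insertion-only streams in $\R^d$, keeping $\tO(d)$ points is known to give the nearly optimal ratio $\tO(\sqrt d)$ in all directions at once. No comparable guarantee was known when points expire, not even for sliding windows. In this paper, we solve the problem in the more general \emph{dynamic setting with lifetimes}, where each point announces an arbitrary deletion time when it arrives. We give a deterministic algorithm that keeps $\tO(d^2)$ points and yields an $\ell_\infty$ subspace embedding with distortion $\tO(\sqrt d)$, as well as ellipsoidal roundings with ratio $\tO(\sqrt d)$ for symmetric hulls and $\tO(d)$ for general ones. All three ratios are optimal up to logarithmic factors. Moreover, we prove that an algorithm which attains this distortion by reporting input points must keep $\tOm(d^2)$ of them, already on sliding windows.
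\end{abstract}

\section{Introduction}

The \emph{extent} of a point set in a direction is the length of its projection on that direction. Extents determine the width of the set, and they govern the shape of its convex hull and the cost of $\ell_\infty$ regression. A summary that preserves all of them is therefore a general-purpose tool \cite{AHV}. Summaries with ratio $1+\varepsilon$ have size exponential in the dimension $d$, and with $\poly(d)$ memory a ratio polynomial in $d$ is unavoidable \cite{AS}. The natural targets are then those of John's theorem \cite{John}: a convex body lies between an ellipsoid and its dilation by $d$, or by $\sqrt d$ if the body is symmetric.

For insertion-only streams, these targets have essentially been met. Woodruff and Yasuda \cite{WY} select $\tO(d)$ points that preserve all extents up to a factor $\tO(\sqrt d)$.\footnote{The notation $\tO$, $\tOm$ hides factors polylogarithmic in the dimension $d$, the bound $M$ on the coordinates, and the bound $T$ on the lifetimes.} Makarychev, Manoj and Ovsiankin \cite{MMO1,MMO2} maintain ellipsoids that match John's bounds up to logarithmic factors.

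Much less is known when old points must leave the dataset, as happens when one tracks the range of recent measurements, or a system of linear constraints with limited validity. In the \emph{sliding window} setting, the last $T$ points are active. In the \emph{dynamic setting with lifetimes} of Moretti, Pellizzoni, Pietracaprina and Pucci \cite{MPPP}, also studied as the \emph{expiration streaming model} \cite{Blank}, every point comes with its own deletion time. Diameter and enclosing balls can be approximated in high dimension in both settings, but they only reflect the longest directions of a set, whereas a convex hull must also be accurate in the thinnest ones. To our knowledge, no published algorithm preserves all extents with both ratio and memory $\poly(d,\log T)$, even for sliding windows. The obstacle is that the usual reductions summarize summaries, and so lose a factor $\sqrt d$ many times over.

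\paragraph{Our contribution}
We show that this factor needs to be lost only once, and we determine how many points it takes. For integer coordinates bounded by $M$ and lifetimes bounded by $T$, we obtain:
\begin{itemize}
\item a deterministic algorithm that keeps $O(d^2\log^3(dMT))$ points and, at any time, reports $\tO(d)$ active points preserving all extents up to a factor
\[
\alpha=O\big(\log T\cdot\sqrt{d\log(dM)}\big).
\]
It also gives an $\ell_\infty$ subspace embedding with distortion $\alpha$, an $\alpha$-approximation of the width, and ellipsoidal roundings with ratio $\alpha$ for symmetric hulls and $\alpha^2$ for general ones (Corollary~\ref{cor:main});
\item a lower bound of $\Omega(d^3/(\alpha^2\log^2 d))$ stored points for every sliding window algorithm, possibly randomized, that attains distortion $\alpha\le d$ by reporting input points (Theorem~\ref{thm:lower}). For $\alpha=\tO(\sqrt d)$, this matches our algorithm up to logarithmic factors.
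\end{itemize}

Our algorithm shares a principle with the $k$-center algorithms of \cite{MPPP}. There, known deletion times tell apart the \emph{vanishing} points, which are covered by something that outlives them and need no further care, from the \emph{persistent} ones. Moreover, whatever is outlived by a suitable certificate can be cleaned up. Our cleanup works with ellipsoids in place of balls, and on whole ranges of deletion times at once. The new ingredient is a potential function, built from sums and parallel sums of matrices, which shows that only $\tO(d)$ ranges escape the cleanup. Subsections~\ref{sec:cmp-alg} and~\ref{sec:cmp-low} compare the two results with previous work.

\paragraph{Additional related work}
On sliding windows, Chan and Sadjad \cite{CS} treat the diameter in constant dimension and the width in the plane. The attractor technique for diameter and $k$-center is due to Cohen-Addad, Schwiegelshohn and Sohler \cite{CSS}, and was carried over to arbitrary expirations in \cite{Blank}. The optimal ratio for enclosing balls on sliding windows was recently found in \cite{GHM}. If deletions are not announced, even a constant approximation of the diameter needs polynomial memory \cite{GH}. Grouping items by deletion time is a classical device for data structures that store the whole active set \cite{DS,PR}.

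\paragraph{Organization of the paper}
Section~\ref{sec:prelim} states the problems and collects some facts on matrices. Section~\ref{sec:alg} describes and analyzes the algorithm, and Section~\ref{sec:low} contains the lower bounds. Section~\ref{sec:concl} closes the paper. The appendix discusses limitations and gives the proofs omitted from the main text.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Extent problems}
Let $P\subset\R^d$ be finite. A subset $K\subseteq P$ is an \emph{$\alpha$-coreset} of $P$ if
\[
\max_{p\in P}|\ip px|\le\alpha\max_{q\in K}|\ip qx|\qquad\text{for all }x\in\R^d .
\]
Regarding the points as rows of a matrix, this is an $\ell_\infty$ subspace embedding with distortion $\alpha$. By comparing support functions, it is equivalent to $P\subseteq\alpha\conv(\pm K)$. An \emph{$\alpha$-rounding} of a convex set $C$ is a possibly degenerate ellipsoid $E$, with center $\mu$, such that $\mu+(E-\mu)/\alpha\subseteq C\subseteq E$. The \emph{extent} of $P$ along $x$ is $\omega(P,x)=\max_{p,q\in P}\ip{p-q}x$, and the \emph{width} of $P$ is the minimum of $\omega(P,x)$ over unit vectors $x$.

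\paragraph{The dynamic setting with lifetimes}
We follow \cite{MPPP}. Points $p\in\{-M,\dots,M\}^d$ arrive one at a time. The integer deletion time $\tdel(p)>\tarr(p)$ is revealed at the arrival time $\tarr(p)$, and a query at time $t$ concerns the active set
\[
X_t=\{p:\ \tarr(p)\le t<\tdel(p)\}.
\]
Distinct arrivals count as distinct points, even if their coordinates agree. We assume that $\tdel(p)-\tarr(p)\le T$, and that $M,T\ge2$ are known. A sliding window is the case where one point arrives per step and all lifetimes equal $T$.

Let $h=1+\lceil\log_2T\rceil$. It is enough to handle deletion times in a range of $2^h$ consecutive integers. Indeed, let the $i$-th copy of such an algorithm receive the points with deletion time in $[iT,iT+2^h)$, answer the queries made in $[iT,(i+1)T)$, and then be discarded. At most two copies hold points at any moment. Hence we assume from now on that deletion and query times lie in $\{0,\dots,2^h-1\}$.

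\paragraph{Matrices}
For a finite set $S$ of vectors, let $B(S)=\sum_{q\in S}qq^\top$. We write $F\preceq F'$ if $F'-F$ is positive semidefinite. For positive definite $F$, we have $pp^\top\preceq F$ if and only if $p^\top F^{-1}p\le1$.

The \emph{parallel sum} \cite{AD} of positive definite matrices is $F:A=(F^{-1}+A^{-1})^{-1}$. It is monotone in $F$ and satisfies $F:A\preceq F$. Since $F^{-1}+A^{-1}=F^{-1}(F+A)A^{-1}$, we also have
\begin{equation}\label{eq:det}
\det(F+A)\cdot\det(F:A)=\det F\cdot\det A .
\end{equation}

We need two more facts. The first says that vectors which are independent of a subspace do not help to cover its points. The second is due to Woodruff and Yasuda \cite{WY}, who build on online leverage scores \cite{CMP}. Both are proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:indep}
Let $W\subseteq\R^d$ be a subspace containing $p$ and the range of a positive semidefinite matrix $F$. Let $Y$ be linearly independent modulo $W$, and let $\beta\ge0$. If $pp^\top\preceq F+\beta B(Y)$, then $pp^\top\preceq F$.
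\end{lemma}

\begin{lemma}[\cite{WY}]\label{lem:list}
Let $q_1,\dots,q_m\in\{-M,\dots,M\}^d$ satisfy $q_iq_i^\top\not\preceq B(\{q_1,\dots,q_{i-1}\})$ for every $i$. Then $m\le D$, for some $D=O(d\log(dM))$.
\end{lemma}

\section{An $\tO(\sqrt d)$-approximation algorithm}\label{sec:alg}

In this section we show how to report, at any time $t$, a set $K\subseteq X_t$ of at most $hD$ points such that $pp^\top\preceq4h\,B(K)$ for all $p\in X_t$. All our guarantees follow from this inequality.

A \emph{bucket} is a dyadic interval of $\{0,\dots,2^h-1\}$. Buckets form a binary tree of height $h$, in which the left child of a bucket is its earlier half and the right child is its later half. The data structure consists of the following parts:
\begin{itemize}
\item a subtree of \emph{present} buckets, which contains the root, and in which each bucket has either two children or none;
\item for each present right child $r$, a list $S_r$ of \emph{attractors}, which are points with deletion time in $r$;
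\item a linearly independent set $G$ of points, such that every point $p$ that has arrived lies in the span of $\{g\in G:\tdel(g)\ge\tdel(p)\}$. We let $\widehat G$ be $G$ completed to a basis of $\R^d$ with standard unit vectors.
\end{itemize}
Initially only the root is present, and $G=\emptyset$.

For every bucket $v$, present or not, let $K_v$ be the union of the lists $S_r$ over all present $r$ that are the right sibling of $v$ or of an ancestor of $v$. The points of $K_v$ expire after the last time in $v$.

\begin{definition}
A point $p$ is \emph{covered at $v$} if $pp^\top\preceq4h\,B(K_v)$.
\end{definition}

Intuitively, a point that expires within $v$ and is covered at $v$ is vanishing in the sense of \cite{MPPP}, because the attractors that account for it outlive it. The attractors of its own bucket give no such guarantee, so the point is also passed to smaller buckets. These refinements can be dropped once all points of $v$ are known to be vanishing.

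\paragraph{Update procedure}
Procedure $\textsc{Update}(p)$ (Algorithm~\ref{alg:update}) runs when $p$ arrives. It first restores $G$ by the matroid greedy rule, preferring long-lived points. A point that is dropped from $G\cup\{p\}$ is spanned by kept points that live at least as long, so the property of $G$ is preserved. The procedure then walks down to the bucket $\{\tdel(p)\}$, creating the missing buckets. Each right child on the way applies the selection rule of \cite{WY} to its own list.

Finally, \textsc{Cleanup} (Algorithm~\ref{alg:cleanup}) assigns two positive definite matrices $U_v,Z_v$ to the present buckets, from the root down. Let $\eta=1/(4h^2d)$, and set
\[
U_{\rm root}=dM^2I,\qquad Z_{\rm root}=\eta B(\widehat G).
\]
If $v$ has left child $\ell$ and right child $r$, let $A=B(S_r)+\eta B(\widehat G)$, and set
\begin{equation}\label{eq:rec}
(U_\ell,Z_\ell)=(U_v+A,\ Z_v+A),\qquad (U_r,Z_r)=(U_v:A,\ Z_v:A).
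\end{equation}
We call $v$ \emph{tight} if $U_v\preceq2Z_v$ and no point of $G$ has its deletion time in $v$. The procedure deletes the proper descendants of every tight bucket, together with their lists.

\begin{algorithm}[t]
\caption{$\textsc{Update}(p)$}\label{alg:update}
Scan $G\cup\{p\}$ by non-increasing $\tdel$, and let $G$ consist of the points that are not in the span of those scanned before them\;
$v\leftarrow$ root\;
\While{$|v|>1$}{
  \lIf{$v$ has no children}{create both, with an empty list for the right one}
  $v\leftarrow$ the child of $v$ that contains $\tdel(p)$\;
  \lIf{$v$ is a right child and $pp^\top\not\preceq B(S_v)$}{append $p$ to $S_v$}
}
$\textsc{Cleanup}(\text{root},\,dM^2I,\,\eta B(\widehat G))$\;
\end{algorithm}

\begin{algorithm}[t]
\caption{$\textsc{Cleanup}(v,U,Z)$}\label{alg:cleanup}
\lIf{$v$ has no children}{\Return}
\If{$U\preceq2Z$ and no $g\in G$ has $\tdel(g)\in v$}{
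  Delete all proper descendants of $v$ and their lists, and \Return\;
}
Let $\ell,r$ be the left and right children of $v$, and let $A\leftarrow B(S_r)+\eta B(\widehat G)$\;
$\textsc{Cleanup}(\ell,\,U+A,\,Z+A)$\;
$\textsc{Cleanup}(r,\,U:A,\,Z:A)$\;
\end{algorithm}

Roughly speaking, $U_v$ bounds the points of $v$ from above, while $Z_v$ bounds from below the attractors that outlive $v$. To see why few buckets fail to be tight, think of $d=1$, and read the two operations in \eqref{eq:rec} as maximum and minimum. The value $A$ then cuts the interval $[Z_v,U_v]$ into two parts, one for each child, so few buckets of the same depth can have a long interval. Matrices have no maximum or minimum, but Equation~\eqref{eq:det} will be an exact substitute.

The next remark explains why we clean up buckets rather than individual points.

\begin{remark}\label{rem:naive}
Suppose that we store every new point, and discard a stored point $q$ as soon as $qq^\top\preceq B(S)$, where $S$ is the set of stored points that outlive $q$. Then the distortion can be $M^{\Omega(1)}$, already for $d=1$.
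\end{remark}

\paragraph{Query procedure}
Procedure $\textsc{Query}(t)$ walks down towards the bucket $\{t\}$ and returns $K_{\{t\}}$. That is, it collects the list of the right sibling at each left turn.

\subsection{Approximation}

For a present bucket $v$, let $P_v$ be the set of points whose walk has visited $v$ since $v$ was last created. For an absent bucket, let $P_v=\emptyset$. These sets are used only in the analysis. A bucket is deleted whenever its parent is, so $P_v\subseteq P_u$ for each ancestor $u$ of $v$. Also, a list only grows while its bucket is present, so
\begin{equation}\label{eq:own}
pp^\top\preceq B(S_r)\qquad\text{for every present right child $r$ and every }p\in P_r .
\end{equation}

We begin with the meaning of the two matrices.

\begin{lemma}\label{lem:UZ}
Whenever \textsc{Cleanup} visits a bucket $v$ of depth less than $h$, we have:
\begin{enumerate}
\item $pp^\top\preceq h\,U_v$ for every $p\in P_v$;
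\item $Z_v\preceq B(K_v)+h\eta\,B(\widehat G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Follow the path from the root to $v$, which has at most $h-1$ steps. Let $p\in P_v$. At the root, $p^\top U^{-1}p\le1$, because $\|p\|^2\le dM^2$. A left step increases $U$, so it does not increase $p^\top U^{-1}p$. A step to a right child $r$ adds $p^\top A^{-1}p$ to this quantity, and $p^\top A^{-1}p\le1$ by \eqref{eq:own}, since $p\in P_r$. Thus $p^\top U_v^{-1}p\le h$.

As for $Z$, it starts at $\eta B(\widehat G)$, and a right step does not increase it. A left step adds $B(S_r)+\eta B(\widehat G)$, where $r$ is the right sibling. These lists $S_r$ are disjoint, and their union is $K_v$.
\end{proof}

The algorithm maintains the following invariant.

\begin{lemma}\label{lem:invariant}
After the loop of \textsc{Update}, and after each deletion step of \textsc{Cleanup}, the following holds for every bucket $v$, present or not. Every point $p$ that has arrived and has $\tdel(p)\ge\min v$ either belongs to $P_v$ or is covered at $v$.
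\end{lemma}
\begin{proof}
The claim is vacuous before the first arrival, and we proceed by induction.

\emph{Insertion.} During the loop of $\textsc{Update}(p)$, the sets $P_v$ and $K_v$ can only grow, so the claim persists for the earlier points. Consider $p$ and a bucket $v$ with $\tdel(p)\ge\min v$. If $\tdel(p)\in v$, then $p$ joins $P_v$. Otherwise, let $r$ be the right child of the lowest common ancestor of $v$ and $\{\tdel(p)\}$. Then $r$ is present, $p\in P_r$, and $S_r\subseteq K_v$. By \eqref{eq:own}, $p$ is covered at $v$.

\emph{Deletion.} Suppose that \textsc{Cleanup} deletes the proper descendants of a tight bucket $v$. Since $v$ has children, its depth is less than $h$. The sets $P_u$ and $K_u$ change only for the proper descendants $u$ of $v$, and for them $K_u$ becomes equal to $K_v$. It therefore suffices to show that every point $p$ with $\tdel(p)\ge\min v$ is covered at $v$. If $p\notin P_v$, this is the inductive hypothesis.

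So let $p\in P_v$. By Lemma~\ref{lem:UZ} and tightness,
\begin{equation}\label{eq:tight}
pp^\top\preceq h\,U_v\preceq2h\,Z_v\preceq2h\big(B(K_v)+h\eta\,B(\widehat G)\big).
\end{equation}
Let $G^+=\{g\in G:\tdel(g)>\max v\}$, and let $W$ be its span. No point of $G$ has its deletion time in $v$, so the defining property of $G$ puts $p$ in $W$. It also puts $K_v$ in $W$. The set $\widehat G\setminus G^+$ is linearly independent modulo $W$. By Lemma~\ref{lem:indep}, we may thus replace $\widehat G$ with $G^+$ in \eqref{eq:tight}.

The at most $d$ points of $G^+$ do not belong to $P_v$, so they are covered at $v$ by the inductive hypothesis. Hence $B(G^+)\preceq4hd\,B(K_v)$, and
\[
pp^\top\preceq2h\,(1+4h^2d\eta)\,B(K_v)=4h\,B(K_v).\qedhere
\]
\end{proof}

The last display gives back exactly the constant in the definition of covering. This is why the error does not build up, however many cleanups take place.

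\begin{theorem}\label{thm:approx}
For every time $t$, the set $K$ returned by $\textsc{Query}(t)$ is a subset of $X_t$ of size at most $hD$, and $pp^\top\preceq4h\,B(K)$ for every $p\in X_t$.
\end{theorem}
\begin{proof}
The set $K=K_{\{t\}}$ is a union of at most $h$ lists, each of size at most $D$ by Lemma~\ref{lem:list}. Its points have arrived and expire after $t$, so they are active. A point $p\in X_t$ has $\tdel(p)>t$, hence $p\notin P_{\{t\}}$. By Lemma~\ref{lem:invariant}, it is covered at $\{t\}$.
\end{proof}

The geometric guarantees now follow by standard arguments. For those that do not refer to the origin, we run the algorithm on the vectors $(p,1)\in\R^{d+1}$.

\begin{corollary}\label{cor:main}
For some $\alpha=O(\log T\sqrt{d\log(dM)})$, the following can be reported at any time $t$ with $X_t\neq\emptyset$:
\begin{enumerate}
\item an $\alpha$-coreset of $X_t$ of size $O(d\log T\log(dM))$, and an $\alpha$-rounding of $\conv(\pm X_t)$;
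\item a set $K\subseteq X_t$ with the same size bound and $\omega(X_t,x)\le\alpha\,\omega(K,x)$ for all $x$, and a slab containing $X_t$ whose thickness is at most $\alpha$ times the width of $X_t$;
\item an $\alpha^2$-rounding of $\conv(X_t)$, whose inner ellipsoid lies in $\conv(K)$.
\end{enumerate}
\end{corollary}

\subsection{Running time and memory complexity}

It remains to bound the number of present buckets. Consider the matrices $U_v,Z_v$ computed by the last call of \textsc{Cleanup} from the root. Every bucket that survives this call is visited by it. Define the potential
\[
\Psi(v)=\log_2\det U_v-\log_2\det Z_v .
\]

\begin{lemma}\label{lem:potential}
The potential has the following properties:
\begin{enumerate}
\item $\Psi(v)\ge0$, and $\Psi(v)>1$ if $U_v\not\preceq2Z_v$;
\item $\Psi(\ell)+\Psi(r)=\Psi(v)$ if $v$ has children $\ell$ and $r$;
\item $\Psi({\rm root})\le2d\log_2(2hdM)$.
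\end{enumerate}
\end{lemma}
\begin{proof}
The trace of $Z_{\rm root}$ is at most $\eta d^2M^2\le dM^2$, so $Z_{\rm root}\preceq U_{\rm root}$. Both operations in \eqref{eq:rec} are monotone, hence $Z_v\preceq U_v$ for every $v$. All eigenvalues of $Z_v^{-1/2}U_vZ_v^{-1/2}$ are then at least $1$, and $\Psi(v)$ is the sum of their logarithms. If $U_v\not\preceq2Z_v$, one of them exceeds $2$. This proves the first property.

For the second, apply \eqref{eq:det} once with $F=U_v$ and once with $F=Z_v$:
\[
\frac{\det U_\ell\cdot\det U_r}{\det Z_\ell\cdot\det Z_r}
=\frac{\det U_v\cdot\det A}{\det Z_v\cdot\det A}
=\frac{\det U_v}{\det Z_v}.
\]

For the third, $\widehat G$ is a basis of integer vectors, so $\det B(\widehat G)\ge1$. Therefore $\Psi({\rm root})\le d\log_2(dM^2/\eta)=2d\log_2(2hdM)$.
\end{proof}

\begin{proposition}\label{prop:buckets}
After each update, at most $h\,(d+2d\log_2(2hdM))$ buckets have children.
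\end{proposition}
\begin{proof}
Fix one of the depths $0,\dots,h-1$. A bucket that still has children is not tight. At most $d$ buckets of this depth contain the deletion time of a point of $G$. By Lemma~\ref{lem:potential}, every other bucket that is not tight has potential greater than $1$. By the same lemma, the potentials at this depth are nonnegative and sum to at most $\Psi({\rm root})$.
\end{proof}

Together with Lemma~\ref{lem:list}, this yields the resource bounds.

\begin{theorem}\label{thm:mem}
The algorithm keeps $O(d^2\log^3(dMT))$ points at all times.
\end{theorem}

\begin{theorem}\label{thm:time}
In the worst case, \textsc{Update} takes $\tO(d^4)$ operations and \textsc{Query} takes $\tO(d^2)$ operations. All arithmetic can be done exactly, on rationals with $\poly(d,\log(MT))$ bits.
\end{theorem}

\subsection{Comparison with related work}\label{sec:cmp-alg}

The insertion-only algorithm of \cite{WY} is the rule that we run on each list. Our distortion exceeds the one it achieves by a factor $O(\log T)$. The roundings of \cite{MMO1,MMO2}, which are also insertion-only, have ratios $O(\sqrt{d\log\kappa})$ and $O(d\log\kappa)$, where $\kappa$ is the aspect ratio of the hull. Corollary~\ref{cor:main} has the same dependence on $d$, up to logarithms, and it needs no assumption on the shape or the rank of the active set.

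Two routes to sliding windows were available. The first is to merge and reduce coresets built in reverse order, as Braverman et al.\ \cite{BDMMUWZ} do for spectral approximation. Errors multiply along the hierarchy, so with $j$ levels this route stores $\tO(jdT^{1/j})$ points and guarantees distortion $\tO(\sqrt d)^j$. The second is to replace $\ell_\infty$ with $\ell_p$, at a loss of $T^{1/p}$, and to use the sliding window embeddings of \cite{WY2}, which have about $d^{p/2}$ rows. On either route, a ratio polynomial in $d$ costs $T^{\Omega(1)}$ memory. Smooth histograms and their relaxations \cite{BO,KR} track a single scalar function, and they depend on points expiring in arrival order.

Our algorithm has polylogarithmic dependence on $T$ and accepts any order of deletions. Being deterministic, it is also correct when points, lifetimes and query directions are chosen adaptively.

\section{Lower bounds}\label{sec:low}

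We now show that the dependence on $d$ cannot be improved, up to logarithmic factors, either in the distortion and rounding ratios or in the number of stored points.

\subsection{Approximation}

The limits on the ratios are known. A cube has no rounding with ratio below $\sqrt d$, and a simplex has none with ratio below $d$, whatever the memory. For $\ell_\infty$ embeddings, we recall a bound of the kind proved in \cite{AS,WY}.

\begin{proposition}\label{prop:index}
Let $N\ge2$. A randomized algorithm that reads up to $N$ points of $\{-1,1\}^d$, and then estimates $\max_p|\ip px|$ for a given $x$ within a factor less than $\sqrt{d/(4\ln N)}$ with probability at least $2/3$, uses $\Omega(N)$ bits.
\end{proposition}

Thus $\poly(d)$ memory forces distortion $\Omega(\sqrt{d/\log d})$, even if no point expires.

\subsection{Memory complexity}

We use the model of Halld\'orsson, Matsakis and Vesel\'y \cite{HMV}. An algorithm is \emph{coreset-based} if it reports only input points that it currently keeps, and cannot regain a point once it has discarded it. We count the points kept, and place no limit on any other information. The algorithm of Section~\ref{sec:alg} is of this kind.

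\begin{theorem}\label{thm:lower}
Let $d$ be even and sufficiently large, $1\le\alpha\le d$, $M=d^3$ and $T=d^5/2$. Consider a randomized coreset-based algorithm for sliding windows of length $T$ that, on every input and at any given time, reports an $\alpha$-coreset of the window with probability at least $2/3$. Then it keeps $\Omega(d^3/(\alpha^2\log^2d))$ points on some input.
\end{theorem}

The stream will consist of $d/2$ blocks, each confined to a hyperplane of the space spanned by the previous one. The direction that is lost after a block is that of a point which the algorithm has most likely discarded. Making up for this point takes many others from the same block. We use the following consequence of a theorem of Raskutti, Wainwright and Yu.

\begin{lemma}[{\cite[Theorem 1]{RWY}}]\label{lem:rwy}
There are absolute constants $C,c>0$ with the following property. If $\Gamma$ is an $n\times N$ matrix of independent standard Gaussians, $N\ge2$, then with probability at least $1-Ce^{-cn}$ every $z\in\R^N$ satisfies
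\[
\|z\|_2\le\frac{C}{\sqrt n}\big(\|\Gamma z\|_2+\sqrt{\ln N}\,\|z\|_1\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the algorithm keep at most $s$ points. We may assume $s\le d^3$. Put $n=d/2$, $m=d^4$ and $V_1=\R^d$.

For $i=1,\dots,n$, block $i$ consists of $m$ independent standard Gaussian vectors of $V_i$. Once the block has been generated, we choose one of its vectors $g_i$ uniformly at random and call it \emph{special}. The others are \emph{ordinary}. We then set $o_i=g_i/\|g_i\|$ and $V_{i+1}=V_i\cap o_i^\perp$. Conditionally on the special vectors and their positions, the ordinary vectors are independent standard Gaussians of their respective subspaces.

A vector $g$ enters the stream as the point of $\{-M,\dots,M\}^d$ nearest to $d^2g$. After the $n$ blocks, we choose $j\in\{1,\dots,n\}$ uniformly, append $(j-1)m$ zero vectors, and make a query. Since $T=nm$, the window consists of the blocks $j,\dots,n$ and of zeros.

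For large $d$, the following events hold together with probability at least $0.9$.
\begin{enumerate}
\item[(a)] At the end of block $j$, the algorithm does not keep $g_j$. The position of $g_j$ is independent of everything it has seen until then, so this fails with probability at most $s/m\le1/d$.
\item[(b)] At the end of block $n$, it keeps at most $k=20s/n$ points of block $j$. Its state at that moment is independent of $j$, so this fails with probability at most $1/20$ by Markov's inequality.
\item[(c)] All vectors have norm at most $d$, $\|g_j\|\ge\sqrt d/2$, and $|\ip q{o_j}|\le4\sqrt{\ln d}$ for every ordinary $q$ in block $j$. This fails with probability $o(1)$, by Gaussian tail bounds and $\dim V_j>d/2$.
\item[(d)] The conclusion of Lemma~\ref{lem:rwy} holds for the matrix $\Gamma$ whose columns are the projections of all ordinary vectors on $V_{n+1}$, written in an orthonormal basis of this $n$-dimensional space. This fails with probability $o(1)$.
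\end{enumerate}
Fix an outcome in which (a)--(d) hold and the reported set $K$ is an $\alpha$-coreset. We identify the points of $K$ with the vectors they were rounded from. By (c), each point of the stream, divided by $d^2$, is within $1/d$ of that vector. The window lies in $\alpha\conv(\pm K)$ and contains the point $g_j$. Hence there are coefficients $(z_q)_{q\in K}$ with $\|z\|_1\le\alpha$ and
\begin{equation}\label{eq:comb}
\Big\|g_j-\sum_{q\in K}z_q\,q\Big\|\le\frac{\alpha+1}{d}\le2 .
\end{equation}
Let $z'$ be the restriction of $z$ to the ordinary vectors, extended by zeros.

First, project \eqref{eq:comb} on $V_{n+1}$. All special vectors vanish there, so $\|\Gamma z'\|_2\le2$. Since $\Gamma$ has at most $d^5$ columns, (d) gives
\[
\|z'\|_2=O\big(\alpha\sqrt{(\ln d)/d}\big).
\]
Second, project \eqref{eq:comb} on $o_j$. The blocks after $j$ are orthogonal to $o_j$. By (a) and (b), $K$ has at most $k$ points from block $j$, all of them ordinary. By (c) and the Cauchy--Schwarz inequality,
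\[
\sqrt d/2-2\le4\sqrt{k\ln d}\;\|z'\|_2 .
\]
The two estimates give $k=\Omega(d^2/(\alpha^2\ln^2d))$, and $s=nk/20$.
\end{proof}

\subsection{Comparison with related work}\label{sec:cmp-low}

The lower bounds of \cite{AS,WY,HMV} concern insertion-only streams. There, $\tO(d)$ points suffice for distortion $\tO(\sqrt d)$ \cite{WY}, so such bounds cannot give Theorem~\ref{thm:lower}. For coreset-based algorithms with this distortion, the picture is now complete up to logarithmic factors. Passing from insertion-only streams to sliding windows raises the number of points from $d$ to $d^2$. Passing from sliding windows to arbitrary lifetimes costs nothing more.

\section{Conclusions}\label{sec:concl}

We have shown that convex hulls, $\ell_\infty$ subspace embeddings and ellipsoidal roundings keep their insertion-only ratios, up to logarithmic factors, when points expire at arbitrary known times. The price is a factor $\tO(d)$ in the number of stored points, and a coreset-based algorithm cannot avoid it. The memory analysis rests on the single identity \eqref{eq:det}, which lets the logarithm of the determinant play the role of length on a line. It would be interesting to find other summaries with large approximation ratios that admit such an identity.

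\begin{thebibliography}{99}\small
\bibitem{AHV} P. K. Agarwal, S. Har-Peled, and K. R. Varadarajan. Approximating extent measures of points. \emph{J. ACM}, 2004.
\bibitem{AS} P. K. Agarwal and R. Sharathkumar. Streaming algorithms for extent problems in high dimensions. \emph{Algorithmica}, 2015.
\bibitem{AD} W. N. Anderson and R. J. Duffin. Series and parallel addition of matrices. \emph{J. Math. Anal. Appl.}, 1969.
\bibitem{Blank} L. Blank, S. Cabello, M. Hajiaghayi, R. Krauthgamer, S. Mahabadi, A. Nusser, J. M. Phillips, and J. Sauer. The expiration streaming model: diameter, $k$-center, counting, sampling, and friends. arXiv:2509.07587.
\bibitem{BDMMUWZ} V. Braverman, P. Drineas, C. Musco, C. Musco, J. Upadhyay, D. P. Woodruff, and S. Zhou. Near optimal linear algebra in the online and sliding window models. In \emph{FOCS}, 2020.
\bibitem{BO} V. Braverman and R. Ostrovsky. Smooth histograms for sliding windows. In \emph{FOCS}, 2007.
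\bibitem{CS} T. M. Chan and B. S. Sadjad. Geometric optimization problems over sliding windows. \emph{Int. J. Comput. Geom. Appl.}, 2006.
\bibitem{CMP} M. B. Cohen, C. Musco, and J. Pachocki. Online row sampling. In \emph{APPROX/RANDOM}, 2016.
\bibitem{CSS} V. Cohen-Addad, C. Schwiegelshohn, and C. Sohler. Diameter and $k$-center in sliding windows. In \emph{ICALP}, 2016.
\bibitem{DS} D. Dobkin and S. Suri. Maintenance of geometric extrema. \emph{J. ACM}, 1991.
\bibitem{GH} J. Giliberti and M. Hajiaghayi. On Euclidean diameter in dynamic streams. arXiv:2611.33139.
\bibitem{GHM} J. Giliberti, M. Hajiaghayi, and M. Monemizadeh. Minimum enclosing balls in high dimensions: optimal approximation across models. arXiv:2612.12054.
\bibitem{HMV} M. M. Halld\'orsson, N. Matsakis, and P. Vesel\'y. Streaming diameter of high-dimensional points. In \emph{ESA}, 2025.
\bibitem{John} F. John. Extremum problems with inequalities as subsidiary conditions. In \emph{Courant Anniversary Volume}, 1948.
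\bibitem{KR} R. Krauthgamer and D. Reitblat. Almost-smooth histograms and sliding-window graph algorithms. \emph{Algorithmica}, 2022.
\bibitem{KNR} I. Kremer, N. Nisan, and D. Ron. On randomized one-round communication complexity. \emph{Comput. Complexity}, 1999.
\bibitem{MMO1} Y. Makarychev, N. S. Manoj, and M. Ovsiankin. Streaming algorithms for ellipsoidal approximation of convex polytopes. In \emph{COLT}, 2022.
\bibitem{MMO2} Y. Makarychev, N. S. Manoj, and M. Ovsiankin. Near-optimal streaming ellipsoidal rounding for general convex polytopes. In \emph{STOC}, 2024.
\bibitem{MPPP} S. Moretti, P. Pellizzoni, A. Pietracaprina, and G. Pucci. Dynamic $k$-center clustering with lifetimes. arXiv, March 2026.
\bibitem{PR} B. Peng and A. Rubinstein. Fully-dynamic-to-incremental reductions with known deletion order (e.g.\ sliding window). In \emph{SOSA}, 2023.
\bibitem{RWY} G. Raskutti, M. J. Wainwright, and B. Yu. Restricted eigenvalue properties for correlated Gaussian designs. \emph{J. Mach. Learn. Res.}, 2010.
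\bibitem{WY} D. P. Woodruff and T. Yasuda. High-dimensional geometric streaming in polynomial space. In \emph{FOCS}, 2022.
\bibitem{WY2} D. P. Woodruff and T. Yasuda. Online Lewis weight sampling. In \emph{SODA}, 2023.
\end{thebibliography}

\appendix

\section{Limitations and future work}

Our bounds are tight only up to logarithmic factors. In particular, we do not know whether the factor $\log T$ in the distortion is necessary. One factor $\sqrt h$ comes from the right steps in Lemma~\ref{lem:UZ}, and another from the $h$ lists that a query collects.

Theorem~\ref{thm:lower} concerns algorithms that report input points. An algorithm that only reports an ellipsoid, or only estimates extents, might need less memory. For the width alone we claim no optimality, since the lower bound of \cite{AS} is of order $d^{1/3}$.

Finally, we have made no attempt to optimize the update time, as \textsc{Cleanup} recomputes every matrix after each arrival.

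\section{Omitted proofs}\label{app:proofs}

\subsection{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Fix $x\in\R^d$. As $Y$ is linearly independent modulo $W$, some linear functional agrees with $\ip\cdot x$ on $W$ and vanishes on $Y$. Write it as $\ip\cdot{x'}$. Then $x'-x$ is orthogonal to $W$, and
\[
\ip px^2=\ip p{x'}^2\le x'^\top Fx'+\beta\,x'^\top B(Y)\,x'=x^\top Fx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $J$ consist of the $q_i$ that are not in the span of their predecessors. Complete $J$ to a basis $\widehat J$ with standard unit vectors. For $1\le i\le m+1$, let
\[
F_i=B\big(\widehat J\cup\{q_1,\dots,q_{i-1}\}\big).
\]
If $q_i\in J$, then $F_{i+1}=F_i$. Otherwise, $q_i$ lies in the span $W$ of its predecessors, and $\widehat J\setminus\{q_1,\dots,q_{i-1}\}$ is linearly independent modulo $W$. The hypothesis and Lemma~\ref{lem:indep} give $q_iq_i^\top\not\preceq F_i$. Hence
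\[
\det F_{i+1}=(1+q_i^\top F_i^{-1}q_i)\det F_i>2\det F_i .
\]
This second case occurs at least $m-d$ times. By integrality, $\det F_1\ge1$. The trace of $F_{m+1}$ is at most $(m+d)dM^2$, so $\det F_{m+1}\le((m+d)M^2)^d$. With $y=(m+d)/d$, we obtain $y\le2+\log_2y+\log_2(dM^2)$. Since $\log_2y\le1+y/2$, it follows that $y\le6+2\log_2(dM^2)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:alg}}

\begin{proof}[Proof of Remark~\ref{rem:naive}]
Let $M=10^n$. Insert the numbers $a_i=9^i10^{n-i}$, for $i=1,\dots,n$, with increasing deletion times that all lie after the last arrival. We have $a_{i+1}^2<a_i^2\le a_{i+1}^2+a_{i+2}^2$, so $a_i$ is discarded exactly when $a_{i+2}$ arrives. At the end only $a_{n-1}$ and $a_n$ are stored, while $a_1=(10/9)^{n-2}a_{n-1}$ is still active.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each part, let $K$ be the set given by Theorem~\ref{thm:approx}, and put $a=\sqrt{4h|K|}$. Then $a=O(\log T\sqrt{d\log(dM)})$, and we take $\alpha$ to be this upper bound.

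For the first part, the theorem gives, for all $p\in X_t$ and all $x$,
\[
|\ip px|\le\sqrt{4h\,x^\top B(K)\,x}\le a\max_{q\in K}|\ip qx| .
\]
So $K$ is an $a$-coreset. The middle term is the support function of an ellipsoid $E$ centered at the origin, and therefore $\conv(\pm X_t)\subseteq E\subseteq a\conv(\pm K)$.

For the other parts, run the algorithm on the vectors $(p,1)$. Let $\mu$ and $\Sigma$ be the mean and the covariance matrix of the uniform distribution on $K$, and let $\sigma(x)=\sqrt{x^\top\Sigma x}$. Testing the inequality of Theorem~\ref{thm:approx} on the vector $(x,-\ip\mu x)$ gives
\begin{equation}\label{eq:lift}
|\ip{p-\mu}x|\le a\,\sigma(x)\qquad\text{for all }p\in X_t .
\end{equation}
A standard deviation is at most half the range, so $2\sigma(x)\le\omega(K,x)$. Hence $\omega(X_t,x)\le2a\,\sigma(x)\le a\,\omega(K,x)$. Now let $x^*$ be a unit vector minimizing $\sigma$. The width of $X_t$ is at least $2\sigma(x^*)$, and by \eqref{eq:lift} a slab of thickness $2a\,\sigma(x^*)$ orthogonal to $x^*$ contains $X_t$. This proves the second part.

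For the third, let $E=\{\mu+a\Sigma^{1/2}u:\|u\|\le1\}$, which contains $X_t$ by \eqref{eq:lift}. Fix $x$, and write $\sigma=\sigma(x)$, $\xi_q=\ip{q-\mu}x$ and $\xi^*=\max_{q\in K}\xi_q$. By \eqref{eq:lift}, $(\xi^*-\xi_q)(\xi_q+a\sigma)\ge0$ for all $q\in K$. Averaging over $K$ yields $a\sigma\xi^*\ge\sigma^2$. Thus $\xi^*\ge\sigma/a$, which also holds when $\sigma=0$. Since $\sigma(x)/a$ is the support function of $(E-\mu)/a^2$, we conclude that $\mu+(E-\mu)/a^2\subseteq\conv(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mem}]
Each bucket with children accounts for one list, of size at most $D$. The loop of \textsc{Update} adds at most $h$ such buckets to those counted in Proposition~\ref{prop:buckets}, and $|G|\le d$. The total is $O(hD\,d\log(hdM))=O(d^2\log^3(dMT))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Restoring $G$ takes $O(d^3)$ operations. At one bucket, forming $B(S_r)$ takes $O(Dd^2)$ operations, and each inversion or semidefiniteness test takes $O(d^3)$. There are $\tO(d)$ present buckets by Proposition~\ref{prop:buckets}, which gives the update time. A query copies at most $hD$ points.

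To bound the size of the numbers, write $F=PQ^{-1}$ for either of the matrices $U,Z$, with $Q=I$ at the root. Then
\[
F+A=(P+AQ)\,Q^{-1},\qquad F:A=P\,(Q+A^{-1}P)^{-1}.
\]
So each step of \eqref{eq:rec} multiplies the pair $(P,Q)$ by a $2d\times2d$ rational matrix of polynomial bit length. A product of at most $h$ such matrices has polynomial bit length, and hence so do $U_v$ and $Z_v$. Inversions and semidefiniteness tests by Gaussian elimination keep the bit length polynomial.
\end{proof}

\subsection{Proofs for Section~\ref{sec:low}}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Two independent uniform vectors of $\{-1,1\}^d$ have inner product larger than $2\sqrt{d\ln N}$ in absolute value with probability at most $2/N^2$, by Hoeffding's inequality. By a union bound, there are vectors $y_1,\dots,y_N$ such that this happens for no pair.

Alice holds a string $b\in\{0,1\}^N$. She feeds the algorithm the vectors $y_i$ with $b_i=1$, and sends its memory to Bob, who holds an index $j$ and queries $x=y_j$. The true value is $d$ if $b_j=1$, and at most $2\sqrt{d\ln N}$ otherwise. So the estimate reveals $b_j$ with probability at least $2/3$. Any one-way protocol for this task sends $\Omega(N)$ bits \cite{KNR}.
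\end{proof}

\end{document}
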